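# Curvature and the Bianchi identity in arbitrary tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruttwell and Lanfranchi proved a structural equation and a Bianchi identity for Ehresmann connections on tangent display maps in tangent categories with negatives. Both are identities between global vector fields. We construct the curvature and prove both identities as equalities of morphisms, for a connection on any morphism of any tangent category. Neither negatives nor additional pullbacks are needed. We also extend their equivalence between abstract and Ehresmann connections to all morphisms. With negatives, we show that a connection on $q$ is flat exactly when the horizontal distribution of $T^2q$ is involutive, and that the exponent $2$ is optimal. Finally, we construct the Frölicher–Nijenhuis algebra in every tangent category with negatives.

## 1. Introduction

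Let $q:E\to M$ be a morphism in a tangent category in the sense of [CC14]. Tangent spaces are commutative monoids; the category *has negatives* if they are groups. We compose from right to left. A *tangent pullback* is a pullback preserved by every $T^n$. An endomorphism $K$ of $TE$ is *linear* if $pK=p$ and $\ell K=TK\circ\ell$, where $\ell$ is the vertical lift. Linear maps are additive [CC18].

A **connection** on $q$ will mean an abstract vertical connection of [CL, §3.6]. This is a linear idempotent $\phi$ of $TE$ such that
$$Tq\circ\phi=(0\circ p)\circ Tq$$
and this commutative square is a tangent pullback.

Suppose that the vertical bundle $V=M\times_{TM}TE$ and the Finsler bundle $F=TM\times_ME$ exist as tangent pullbacks. They come with linear maps $\iota:V\to TE$ and $\pi:TE\to F$. An **Ehresmann connection** is then a pair of linear maps $\rho:TE\to V$ and $H:F\to TE$ over $E$ such that
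$$\rho\iota=1,\qquad \pi H=1,\qquad \rho H=0,\qquad \iota\rho+H\pi=1.\tag{1}$$

### Previous results

Cruttwell and Lanfranchi [CL] work with *tangent display maps*: every $T^nq$ must have tangent pullbacks along all morphisms. Their results include the following.

- Ehresmann connections are equivalent to full connections and to *split* abstract connections (§3.6). This extends an idea of Lucyshyn-Wright [LW].
- With negatives, the curvature form, an operation on global vector fields, satisfies a structural equation and a Bianchi identity (§6.2).
- With negatives, flatness implies involutivity of the horizontal distribution. The converse is obtained under a separation hypothesis on horizontal vector fields (§6.1). Their definition of flatness needs a correction, given in Remark 6.2.

For linear connections, Cockett and Cruttwell [CC17] define flatness without negatives, but use negatives for the curvature tensor.

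The Frölicher–Nijenhuis form of the structural equation is explicitly left aside in [CL]. The later Cartan calculi of Aintablian–Blohmann [AB] and Blohmann [B] concern scalar-valued forms and require a ring of scalars, which in [B] has no $2$-torsion. In synthetic and axiomatic differential geometry, Bianchi identities are due to Kock [K] and Nishimura [N08], and a Frölicher–Nijenhuis calculus to Nishimura [N12]. These use scalars and further structure, such as exponentials and microlinearity, that a tangent category need not have.

### New results

**Theorem A.** *Let $q$ be any morphism of any tangent category.*

1. *Suppose $q$ has a connection. If $V$ or $F$ exists as an ordinary pullback, it is a tangent pullback. If idempotents split, both exist.*
2. *If $V$ and $F$ exist as tangent pullbacks, then $(\rho,H)\mapsto\iota\rho$ is a bijection from Ehresmann connections to connections.*
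3. *In general, connections on $q$ are exactly Ehresmann connections on $q$ in the Cauchy completion.*

Every connection $\phi$ has a complementary horizontal projector $\psi$ (Lemma 3.1). Below, $\phi_i$ and $\psi_i$ denote these maps applied in direction $i$ of an iterated tangent bundle. The operation $\xi\oplus a$ adds a tangent vector $a$ to the mixed second-order component of $\xi\in T^2E$, and $\varepsilon_k$ is the vertical lift along direction $k$. Both are defined in §2.

**Theorem B.** *Let $\phi$ be a connection on any morphism of any tangent category. There is a unique vertical-valued morphism $R=R_{12}:T^2E\to TE$ such that*
$$\psi_2\psi_1\xi=\psi_1\psi_2\xi\oplus R\xi.\tag{2}$$
*It is linear in both directions and satisfies $R_{12}+R_{21}=0$. The* **structural equations**
$$\phi_2\phi_1\xi=\phi_1\phi_2\xi\oplus R\xi,\qquad \phi_1\psi_2\xi=\psi_2\phi_1\xi\oplus R\xi\tag{3}$$
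*hold. For $\{i,j,k\}=\{1,2,3\}$ there is a unique vertical-valued morphism $\nabla_kR_{ij}:T^3E\to TE$ such that*
$$R_{ij}\psi_k\xi=\psi_kR_{ij}\xi+\varepsilon_k(\nabla_kR_{ij})\xi,\tag{4}$$
*and the* **Bianchi identity** *holds:*
$$\nabla_1R_{23}+\nabla_2R_{31}+\nabla_3R_{12}=0.\tag{5}$$

With negatives, evaluating (3) and (5) on vector fields gives the identities of [CL] (§5). The morphism $R$ carries strictly more information: in Example 6.3 it is nonzero, although the curvature form of [CL] vanishes.

Call $\phi$ **flat** if $R=0$.

**Theorem C.** *For any connection, the following are equivalent.*

1. *The connection is flat.*
2. *One, equivalently each, of the pairs $(\psi_1,\psi_2)$, $(\phi_1,\phi_2)$, $(\phi_1,\psi_2)$ commutes.*
3. *The two canonical horizontal vector fields on $T^2E$, defined in §6, commute.*

*With negatives, these are also equivalent to each of the following.*

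4. *The horizontal distribution of $T^nq$ is involutive for every $n$.*
5. *The horizontal distribution of $T^2q$ is involutive.*

*There is a non-flat connection of affine schemes for which the horizontal distributions of both $q$ and $Tq$ are involutive.*

Let $\Omega^k(E)$ be the set of skew multilinear morphisms $T^kE\to TE$ over $E$ (see §7).

**Theorem D.** *For any object $E$ of a tangent category with negatives, the Lie bracket of vector fields extends to biadditive maps $\Omega^k\times\Omega^l\to\Omega^{k+l}$ satisfying*
$$[K,L]=-(-1)^{kl}[L,K],\qquad [K,[L,N]]=[[K,L],N]+(-1)^{kl}[L,[K,N]].$$
*For odd $k$ there is a map $Q:\Omega^k\to\Omega^{2k}$ satisfying*
$$[K,K]=2Q(K),\qquad Q(K+K')=Q(K)+Q(K')+[K,K'],$$
$$[Q(K),L]=[K,[K,L]],\qquad [K,Q(K)]=0.$$
*For $k=1$, $Q(K)$ evaluates on vector fields to the Nijenhuis torsion of $K$. Every connection satisfies*
$$R=Q(\phi)=Q(\psi),\qquad [\phi,R]=0,\qquad [\phi,[\phi,L]]=[R,L].$$

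No division by $2$ or $3$ is involved. From $[\phi,\phi]=2R$, the graded Jacobi identity alone would give only $6[\phi,R]=0$.

Several of our tools have precedents. The operation $\oplus$ is the translation associated with the strong difference of Kock and Lavendhomme [KL]. The hexagon in the proof of (5) follows the pattern of Nishimura's general Jacobi identity (see [N12]) and the warp theorem of Flari and Mackenzie [FM]. Our forms are tangent-valued versions of the singular forms of [CLW]. Building a bracket first and antisymmetrizing afterwards follows [N12].

## 2. A calculus of cubes

For a finite set $S$ of labels, let $T^SE$ be $T^{|S|}E$ with the copies of $T$ labelled by $S$. Different orderings are identified by canonical flips. This is consistent because the flips satisfy the relations of the symmetric group.

An *$S$-cube* is a generalized element $\xi:U\to T^SE$. All our constructions are natural in $U$, so they define morphisms, and identities between cubes are identities between morphisms.

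The tangent structure provides these *structural operations*:

- the face $p_i$, which deletes the label $i$;
- the zero $0_i$, which adds the label $i$;
- the sum $\xi+_i\eta$, defined when $p_i\xi=p_i\eta$;
- the renaming $\xi[i\mapsto j]$;
- the vertical lift $\xi[i\mapsto jk]$, which replaces one label by two.

A *vector at $\xi$* is a cube $v$ with one further label $t$ such that $p_tv=\xi$. These form a commutative monoid $T_\xi$ under $+=+_t$. We abbreviate $v[t\mapsto i]$ to $v[i]$, and $v[t\mapsto ij]$ to $v[ij]$. For $a\in T_{p_i\xi}$, put
$$\varepsilon_ia=0_t\xi+_ia[it]\ \in T_\xi .$$
The base $\xi$ is left implicit in this notation.

The axioms of a tangent category give three rules.

**(T1) Naturality.** Structural operations in disjoint sets of labels commute. In particular, $+_i$ and $+_j$ satisfy the interchange law. A morphism $K:T^IE\to T^JE'$ acts through $T^SK$ on cubes having further, *passive*, labels $S$. It commutes with all structural operations in those labels. Identities remain true when passive labels are added. Two such morphisms, for instance $\phi_1$ and $\phi_2$, need not commute with each other.

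**(T2) The lift.** The operation $[i\mapsto jk]$ is symmetric in $j,k$ and coassociative, so $v[ijk]$ is unambiguous. It carries $+_i$ to $+_j$, and equally to $+_k$. It carries $0_i\eta$ to $0_j0_k\eta$. Moreover, $p_j(\xi[i\mapsto jk])=0_kp_i\xi$.

**(T3) Universality of the lift.** The map $\varepsilon_i:T_{p_i\xi}\to T_\xi$ is injective, with image $\{v:p_iv=0\}$.

For $a\in T_{p_ip_j\xi}$ define the *translation*
$$\xi\oplus_{ij}a=\xi+_i(\varepsilon_ja)[i]=\xi+_i\bigl(0_ip_i\xi+_ja[ij]\bigr).$$
We write $\oplus$ for $\oplus_{12}$. If the label $t$ of a vector $v$ is treated as an ordinary label, then $v\oplus_{tk}a=v+\varepsilon_ka$. By (T1), $\varepsilon_i$ and $\oplus_{ij}$ commute with morphisms acting in other labels.

**Lemma 2.1.** *Let $i,j,k$ be distinct labels, and let $s$ be a new label.*

(a) *The map $\varepsilon_i$ is additive, $\varepsilon_i\varepsilon_j=\varepsilon_j\varepsilon_i$, and $\oplus_{ij}=\oplus_{ji}$.*

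(b) *The operation $\oplus_{ij}$ is a monoid action preserving $p_i$ and $p_j$, and*
$$(\xi\oplus_{ij}a)+_i(\eta\oplus_{ij}b)=(\xi+_i\eta)\oplus_{ij}(a+b).$$

(c) *We have $(\varepsilon_ia)[st]=\varepsilon_i(a[st])$ at the base $0_s\xi$, and $(\varepsilon_ia)[i\mapsto is]=\varepsilon_i(a[st])$ at the base $\xi[i\mapsto is]$. Also*
$$(\xi\oplus_{ij}a)[i\mapsto is]=\xi[i\mapsto is]\oplus_{ij}a[st].$$

(d) *The translations $\oplus_{ij}a$ and $\oplus_{ik}b$ commute. The cube $\xi\oplus_{ij}\varepsilon_kc$ is symmetric in $i,j,k$.*

(e) *If $K$ is a linear endomorphism of $TE$, then $K\varepsilon_ja=\varepsilon_jKa$ and $K_i(\xi\oplus_{ij}a)=K_i\xi\oplus_{ij}Ka$.*

*Proof.* (a) Additivity follows from interchange and (T2). Interchange also gives
$$(\xi+_j0_jp_j\xi)+_i(0_ip_i\xi+_ja[ij])=(\xi+_i0_ip_i\xi)+_j(0_jp_j\xi+_ia[ij]),$$
which says that $\xi\oplus_{ij}a=\xi\oplus_{ji}a$. Replacing $\xi$ by $0_t\xi$ and $a[ij]$ by $a[ijt]$ gives $\varepsilon_i\varepsilon_ja=\varepsilon_j\varepsilon_ia$.

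(b) Use (a) and the commutative monoid laws for $+_i$.

(c) By (T1) and (T2), both sides of the first identity equal $0_s0_t\xi+_ia[ist]$. Both sides of the second equal $0_t\xi[i\mapsto is]+_ia[ist]$. The third follows from the first, applied to $\varepsilon_j$, and the additivity of the lift.

(d) Both translations add a cube using $+_i$, and neither changes $p_i\xi$. Hence they commute. The cube $\xi\oplus_{ij}\varepsilon_kc=\xi+_i(\varepsilon_j\varepsilon_kc)[i]$ is symmetric in $i,j$ and in $j,k$ by (a).

(e) Linearity says that $K(a[jt])=(Ka)[jt]$. With (T1), this gives the first identity. Additivity of $K$ then gives the second. ∎

For a vector field $X$, let $X_i\xi$ be the result of applying $X$ to $\xi$ and calling the new label $i$. Vector fields $X,Y$ *commute* if $Y_2X_1=X_1Y_2$.

With negatives, two cubes with the same $i$-face and $j$-face differ by a unique translation: apply (T3) to their difference under $+_i$. The usual Lie bracket is then defined by
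$$Y_2X_1e=X_1Y_2e\oplus[X,Y]e.\tag{6}$$
It is biadditive and antisymmetric, and satisfies the Jacobi identity [CC14, CC15]. Uniqueness in (6) shows that the bracket commutes with adding passive labels. It also shows that brackets of $f$-related vector fields are $f$-related.

## 3. Connections on arbitrary morphisms

Negatives are not assumed in §§3–4. Fix a connection $\phi$ on $q$. For a cube $e$ of $E$, let $V_e=\{v\in T_e:qv=0\}$ be the monoid of *vertical* vectors. The tangent pullback condition says exactly that
$$(q,\phi):T_e\longrightarrow T_{qe}\times V_e\quad\text{is bijective for every cube }e.\tag{7}$$

**Lemma 3.1.** *The map $\phi$ is the identity on $V_e$. There is a unique morphism $\psi:TE\to TE$ over $E$ with $q\psi v=qv$ and $\phi\psi v=0$. It is a linear idempotent, and $\phi+\psi=1$ and $\psi\phi=0$.*

*Proof.* If $v$ is vertical, then $v$ and $\phi v$ have the same image under (7), so they are equal. Define $\psi v$ to be the preimage of $(qv,0)$. The equations $\phi+\psi=1$, $\psi\phi=0$ and $\psi^2=\psi$ follow by applying the additive bijection (7).

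The vectors $\psi(v[st])$ and $(\psi v)[st]$ have the same base and the same image under $q$. Both are killed by $\phi$, since $\phi$ is linear. So they are equal, and $\psi$ is linear. ∎

**Proof of Theorem A.** (1) The generalized elements of $TE$ fixed by $\phi$ are the vertical vectors, that is, the cones over the cospan defining $V$. By (7), those fixed by $\psi$ correspond bijectively, through $v\mapsto(qv,pv)$, to the cones over the cospan defining $F$.

A splitting of an idempotent is an object representing its fixed elements. Thus $V$ exists exactly when $\phi$ splits, and $F$ exists exactly when $\psi$ splits. Every functor preserves splittings, and both descriptions remain valid with passive labels. So these pullbacks are tangent pullbacks.

(2) Given $\phi$, part (1) yields splittings $\phi=\iota\rho$ and $\psi=H\pi$. Equations (1) follow from Lemma 3.1. The map $\rho$ is linear because $\iota$ and $\iota\rho$ are linear and $T\iota$ is monic. The map $H$ is linear because $\pi$ and $H\pi$ are linear and $\pi$ is epic.

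Conversely, given $(\rho,H)$, the map $\phi=\iota\rho$ is a linear idempotent with vertical values. Applying $T^S$ to (1) shows that $(u,w)\mapsto H(u,e)+w$ is inverse to (7). Finally, $\phi$ determines $\rho$ because $\iota$ is monic. It determines $H$ because $H\pi=\psi$ and $\pi$ is epic.

(3) The Cauchy completion is a tangent category, and the embedding into it is fully faithful and strictly preserves the tangent structure [CL25, §2.4]. The embedding reflects pullbacks. It also preserves them, since every new object is a retract of an old one. So $q$ has the same connections in both categories, and (1) and (2) apply. ∎

*Remark.* The splitting hypothesis on abstract *horizontal* connections in the equivalence theorem of [CL] can also be dropped. There $q$ is a submersion, meaning that $\pi$ is the cokernel of $\iota$. The pushout axiom for the linear idempotent $\psi$ gives $\psi\iota=0$ and makes $\psi,\iota$ jointly epic among linear maps. Hence $\pi\psi=\pi$, and $\psi=H\pi$ for some linear $H$. Then $\pi H\pi=\pi$, so $\pi H=1$ and $\psi$ splits.

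Call a cube $\xi$ *$i$-horizontal* if $\phi_i\xi=0_ip_i\xi$, and *$i$-vertical* if $q\xi=0_ip_iq\xi$. By (7), $\psi_i\xi$ is the unique $i$-horizontal cube with the same $i$-face and the same image under $q$ as $\xi$.

The next lemma replaces subtraction.

**Lemma 3.2.** *Let $\eta$ be $i$-horizontal.*

(a) *If $\eta\oplus_{ij}a=\eta\oplus_{ij}b$, then $\phi a=\phi b$. More precisely,*
$$\phi_i(\eta\oplus_{ij}a)=(\varepsilon_j\phi a)[i].\tag{8}$$

(b) *If $q\xi=q\eta$, $p_i\xi=p_i\eta$ and $p_j\xi=p_j\eta$, then $\xi=\eta\oplus_{ij}a$ for a unique vertical vector $a$.*

*Proof.* Equation (8) follows from Lemma 2.1(e). Since $\varepsilon_j$ is injective, this proves (a) and the uniqueness in (b).

Under the hypotheses of (b), $\eta=\psi_i\xi$, so $\xi=\eta+_i\phi_i\xi$. Moreover, $p_j\phi_i\xi=p_j\phi_i\eta$ is zero in direction $i$. By (T3), $\phi_i\xi=(\varepsilon_ja)[i]$ for some $a$. Applying $q$ gives $\varepsilon_jqa=0$, so $a$ is vertical. ∎

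## 4. Proof of Theorem B

### The curvature

The cubes $\psi_2\psi_1\xi$ and $\psi_1\psi_2\xi$ both lie over $q\xi$. Both have faces $\psi_2p_1\xi$ and $\psi_1p_2\xi$, and the second cube is $1$-horizontal. Lemma 3.2 therefore gives a unique vertical $R\xi$ satisfying (2). In arbitrary labels, and with passive labels allowed, the equation reads
$$\psi_j\psi_i\xi=\psi_i\psi_j\xi\oplus_{ij}R_{ij}\xi.\tag{9}$$

**Lemma 4.1.**

(a) *$R\xi$ depends only on $q\xi$ and the base point $p_1p_2\xi$.*

(b) *$R_{12}+R_{21}=0$.*

(c) *For $i=1,2$,*
$$R(\xi+_i\eta)=R\xi+R\eta,\qquad R(0_i\eta)=0,\qquad R(\xi[i\mapsto is])=(R\xi)[st].$$

(d) *$R(\xi\oplus a)=R\xi$.*

*Proof.* (a) The cube $\psi_2\psi_1\xi$ is determined by $q\xi$ and its face $\psi_1p_2\xi$. That face is determined by $p_2q\xi$ and $p_1p_2\xi$. The same argument applies to $\psi_1\psi_2\xi$.

(b) Using (9) twice gives $\psi_2\psi_1\xi=\psi_2\psi_1\xi\oplus(R_{21}\xi+R_{12}\xi)$. Apply Lemma 3.2(a).

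(c) Both $\psi_1$ and $\psi_2$ commute with $+_i$ and $[i\mapsto is]$, by linearity or by (T1). The first and third identities now follow from Lemma 2.1(b),(c) and uniqueness. For the second, if $\{i,j\}=\{1,2\}$, both composites send $0_i\eta$ to $0_i\psi_j\eta$.

(d) By Lemma 2.1(e), translating $\xi$ by $a$ translates both $\psi_2\psi_1\xi$ and $\psi_1\psi_2\xi$ by $\psi a$. Use uniqueness again. ∎

### The structural equations

Both sides of each equation in (3) preserve $+_1$ and $+_2$, by Lemmas 2.1(b) and 4.1(c). Every cube decomposes as
$$\xi=\phi_1\xi+_1\bigl(\phi_2\psi_1\xi+_2\psi_2\psi_1\xi\bigr).$$
It therefore suffices to consider two cases.

*Case 1: $\xi$ is $i$-vertical, where $\{i,j\}=\{1,2\}$.* Then $R\xi=R(0_ip_i\xi)=0$ by Lemma 4.1. The cubes $\phi_j\xi$ and $\psi_j\xi$ are also $i$-vertical, because they lie over $0_jp_jq\xi$ and $q\xi$. On $i$-vertical cubes, $\phi_i$ is the identity and $\psi_i=0_ip_i$. These operations commute with $\phi_j$ and $\psi_j$, so (3) holds.

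*Case 2: $\xi=\psi_2\psi_1\xi'$.* Put $r=R\xi=R\xi'$ and $o=0_10_2p_1p_2\xi$. The cube $\xi$ is $2$-horizontal, and both its faces are horizontal. Equation (2) gives $\phi_1\xi=0_1p_1\xi\oplus r$. Hence, by Lemma 2.1(e),
$$\begin{aligned}\phi_2\phi_1\xi&=o\oplus r,&\qquad \phi_1\phi_2\xi&=o,\\ \phi_1\psi_2\xi&=0_1p_1\xi\oplus r,& \psi_2\phi_1\xi&=0_1p_1\xi.\end{aligned}\tag{10}$$
This proves (3).

### The Bianchi identity

Let $\xi$ be a $\{1,2,3\}$-cube, and let $\{i,j,k\}=\{1,2,3\}$. Consider the two $\{k,t\}$-cubes $R_{ij}\psi_k\xi$ and $\psi_kR_{ij}\xi$. Both have $t$-face $\psi_kp_ip_j\xi$ and $k$-face $R_{ij}p_k\xi$. Both lie over $0_tp_ip_jq\xi$, and the second is $k$-horizontal. Lemma 3.2 gives the unique vertical vector $(\nabla_kR_{ij})\xi$ satisfying (4).

Since $\psi_k$ preserves $+_t$ and $0_t$, Lemma 4.1(b) turns (4) into
$$R_{ij}\psi_k\xi+\psi_kR_{ji}\xi=\varepsilon_k(\nabla_kR_{ij})\xi.\tag{11}$$

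Write $\langle ijk\rangle=\psi_k\psi_j\psi_i\xi$. Applying $\psi_k$ to (9), and applying (9) to $\psi_j\xi$, gives
$$\langle jik\rangle=\langle ijk\rangle\oplus_{ij}\psi_kR_{ji}\xi,\qquad \langle jki\rangle=\langle jik\rangle\oplus_{ki}R_{ki}\psi_j\xi .$$
These equations take us round the hexagon
$$\langle123\rangle\to\langle213\rangle\to\langle231\rangle\to\langle321\rangle\to\langle312\rangle\to\langle132\rangle\to\langle123\rangle .$$

Any two of the pairs $12,23,31$ share a label. So the six translations commute, by Lemma 2.1(b),(d). Combining them in pairs with (11) gives
$$\langle123\rangle=\langle123\rangle\oplus_{12}\varepsilon_3(\nabla_3R_{12})\xi\oplus_{23}\varepsilon_1(\nabla_1R_{23})\xi\oplus_{31}\varepsilon_2(\nabla_2R_{31})\xi .$$
Let $b$ be the left side of (5) evaluated at $\xi$. By the symmetry in Lemma 2.1(d), the last equation says that
$$\langle123\rangle=\langle123\rangle\oplus_{31}\varepsilon_2b.$$
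The cube $\langle123\rangle$ is $3$-horizontal and $\varepsilon_2b$ is vertical. Lemma 3.2(a) gives $\varepsilon_2b=0$, so $b=0$. This completes the proof of Theorem B. ∎

**Example 4.2.** Take the objects $\mathbb N^m\times\mathbb Z^n$ and the integer polynomial maps whose $\mathbb N$-valued coordinates involve only $\mathbb N$-variables and nonnegative coefficients. Formal differentiation makes this a tangent category without negatives. The projection $\mathbb N^2\times\mathbb Z\to\mathbb N^2$ has the connection $\phi(\dot x,\dot y,\dot z)=(0,0,\dot z-x\dot y)$. Its curvature is $(x_1y_2-x_2y_1)\partial_z\neq0$, where subscripts denote the components of a cube.

## 5. Evaluation on vector fields

In this section we assume negatives and recover the identities of [CL].

First, $R\xi$ depends only on the base point of $\xi$ and the two faces of $q\xi$. Indeed, if $\xi'$ has the same data, then $q\xi'=q\xi\oplus u$ for some $u$. By (7), $u=qa$ for some vector $a$ at the base point. Lemma 4.1(a),(d) gives $R\xi'=R(\xi\oplus a)=R\xi$.

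For vector fields $X,Y$, put $R(X,Y)e=R(Y_2X_1e)$. This is skew and equals $R(\psi X,\psi Y)e$. If $X,Y$ are horizontal, then $Y_2X_1e$ is fixed by $\psi_2\psi_1$, and $X_1Y_2e$ is $1$-horizontal. Applying (8) to both (2) and (6) gives $R(X,Y)=\phi[X,Y]$. Thus, in general,
$$R(X,Y)=\phi[\psi X,\psi Y].\tag{12}$$
So $-R(X,Y)$ is the curvature form $\mathsf C(X,Y)$ of [CL].

**The structural equation.** Let $K$ be a linear endomorphism of $TE$. Put $\xi=Y_2X_1e$ and $\omega=(KX)_1(KY)_2e$. By (6) and Lemma 2.1(e),
$$\begin{aligned}K_1K_2\xi&=\omega\oplus K[X,KY]e,\\ K_1\xi&=Y_2(KX)_1e\oplus\bigl(K[X,Y]-[KX,Y]\bigr)e,\\ K_2K_1\xi&=\omega\oplus\bigl([KX,KY]+K^2[X,Y]-K[KX,Y]\bigr)e.\end{aligned}$$
Hence $K_2K_1\xi=K_1K_2\xi\oplus N_K(X,Y)e$, where
$$N_K(X,Y)=[KX,KY]-K[KX,Y]-K[X,KY]+K^2[X,Y]\tag{13}$$
is the Nijenhuis torsion.

The first equation of (3) therefore gives $R(X,Y)=N_\phi(X,Y)$. Expanding the wedge products in the structural equation of [CL], and using that brackets of vertical fields are vertical, gives exactly $\mathsf C=-N_\phi$.

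**Proposition 5.1.** *For horizontal vector fields $X,Y,Z$, the value of (5) at $\xi=Z_3Y_2X_1e$ is*
$$\sum_{\mathrm{cyclic}}\Bigl(\phi[X,R(Y,Z)]-R([X,Y],Z)\Bigr)=0.\tag{14}$$

*Proof.* Let $A,B$ be vector fields and put $\eta=Z_ke$. Consider any $\{i,j,k\}$-cube $\theta$ with
$$p_j\theta=(X\eta+\varepsilon_kAe)[i],\qquad p_i\theta=(Y\eta+\varepsilon_kBe)[j].$$
We claim that
$$(\nabla_kR_{ij})\theta=\bigl(\phi[Z,R(X,Y)]+R(A,Y)+R(X,B)\bigr)e.\tag{15}$$

Put $\zeta=0_i0_j\eta+_k0_j(Ae)[ik]+_k0_i(Be)[jk]$. The cube
$$\bigl(Y_jX_i\eta+_iY_j((\varepsilon_kAe)[i])\bigr)+_j\bigl(X_i((\varepsilon_kBe)[j])+_i\zeta\bigr)$$
has the same $i$-face and $j$-face as $\theta$, so it has the same value under $R_{ij}$.

The four summands have values
$$R(X,Y)\eta,\qquad \varepsilon_kR(A,Y)e,\qquad \varepsilon_kR(X,B)e,\qquad 0.$$
For the second, apply Lemma 2.1(e) to the linear map $v\mapsto R_{ij}(Y_j(v[i]))$. The third is similar. For the fourth, $R_{ij}$ commutes with $+_k$ and kills each summand of $\zeta$.

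Since $\eta$ is horizontal, Lemma 4.1(a) gives $R_{ij}\psi_k\theta=R_{ij}\theta$. With $W=R(X,Y)$, equation (6) now yields
$$R_{ij}\psi_k\theta=Z_kW_te\oplus_{kt}\bigl([Z,W]+R(A,Y)+R(X,B)\bigr)e.$$
The cube $Z_kW_te$ is $k$-horizontal. Applying (8) to this equation and to (4) proves (15).

Use (6) to read off the faces of $\xi$. Then (15) gives, at $\xi$,
$$\begin{aligned}\nabla_1R_{23}&=\phi[X,R(Y,Z)],\\ \nabla_2R_{31}&=\phi[Y,R(Z,X)]+R(Z,[X,Y]),\\ \nabla_3R_{12}&=\phi[Z,R(X,Y)]+R([X,Z],Y)+R(X,[Y,Z]).\end{aligned}$$
Their sum is the left side of (14). ∎

In the notation of [CL], equation (14) says that the vertical part of $\mathsf{dC}$ vanishes on horizontal fields. The horizontal part of $\mathsf{dC}$ equals $[\mathrm{id}\wedge\mathsf C]_{\mathrm H}$ by the definition of $\mathsf d$. So (14) is equivalent to $\mathsf{dC}-[\mathrm{id}\wedge\mathsf C]_{\mathrm H}=0$ on horizontal fields. This is their Bianchi identity, with the sign of the second term corrected.

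## 6. Flatness and involutivity

Adding $n$ passive labels to $\phi$ gives a connection on $T^nq$. Its curvature is $R$ with the same passive labels. As in [CL], the horizontal distribution is *involutive* if the global horizontal vector fields are closed under the bracket.

For a linear endomorphism $K$ of $TE$ and a label $i\in S$, define a vector field on $T^SE$ by
$$\widehat K_i\xi=\varepsilon_i\bigl((K_i\xi)[i\mapsto t]\bigr)=0_t\xi+_i(K_i\xi)[i\mapsto it].$$
For $S=\{i\}$ this is the classical vertical lift of a $(1,1)$-tensor [YI]. The two canonical fields in Theorem C are $\widehat\psi_i$ and $\widehat\psi_j$ on $T^{\{i,j\}}E$. They are horizontal by Lemma 2.1(e).

**Lemma 6.1.** *Suppose that $K_jK_i\xi=K_iK_j\xi\oplus_{ij}n$. Put $X=\widehat K_i$ and $Y=\widehat K_j$. Then*
$$Y_2X_1\xi=X_1Y_2\xi\oplus_{12}\varepsilon_j\varepsilon_in.$$

*Proof.* Put
$$\alpha=0_10_2\xi,\qquad \beta=0_2(K_i\xi)[i\mapsto i1],\qquad \gamma=0_1(K_j\xi)[j\mapsto j2].$$
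Let $\delta$ and $\delta'$ be the images of $K_jK_i\xi$ and $K_iK_j\xi$ under $[i\mapsto i1][j\mapsto j2]$. Expanding with (T1), and using interchange, gives
$$\begin{aligned}Y_2X_1\xi&=(\alpha+_i\beta)+_j(\gamma+_i\delta),\\ X_1Y_2\xi&=(\alpha+_j\gamma)+_i(\beta+_j\delta')=(\alpha+_i\beta)+_j(\gamma+_i\delta').\end{aligned}$$
Two applications of Lemma 2.1(c) give $\delta=\delta'\oplus_{12}n[ijt]$.

Regard $\alpha,\beta,\gamma$ as translated by zero. Since $\oplus_{12}$ commutes with $+_i$ and $+_j$, the total translation is by
$$0_t\xi+_j\bigl(0_t0_jp_j\xi+_in[ijt]\bigr)=\varepsilon_j\varepsilon_in.\qquad\blacksquare$$

**Proof of Theorem C.** By (2) and (3), flatness implies that all three pairs commute. Conversely, if one pair commutes, then (2) or (10), together with Lemma 3.2(a), gives $R=0$.

Take $K=\psi$ in Lemma 6.1. It gives
$$Y_2X_1\xi=X_1Y_2\xi\oplus\varepsilon_j\varepsilon_iR_{ij}\xi.$$
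The cube $X_1Y_2\xi$ is $1$-horizontal, and the translation vector is vertical. By Lemma 3.2(a) and (T3), $X$ and $Y$ commute exactly when $R=0$.

Now assume negatives. If $R=0$, then (12), applied to $T^nq$, gives involutivity for every $n$. Conversely, suppose the horizontal distribution of $T^2q$ is involutive. Then $[\widehat\psi_i,\widehat\psi_j]=\varepsilon_j\varepsilon_iR_{ij}$ is both horizontal and vertical. So it vanishes, and $R=0$.

The last assertion of the theorem is Example 6.3 below. ∎

**Remark 6.2.** In [CL, §6.1], flatness is defined by $T\psi\circ T\phi\circ c=T\phi\circ c\circ T\psi$, where $c$ is the flip. Composing with $p_{TE}$ gives $\psi\phi\circ Tp=\phi\circ Tp$. Since $Tp$ is split epic, the condition as printed forces $\phi=0$. The cause is a missing flip: the connection on $Tq$ is $c\circ T\phi\circ c$. With this correction, their condition is the commutation of the third pair in Theorem C(2), up to relabelling. It therefore agrees with ours.

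**Example 6.3.** Work in affine schemes over $\mathbb F_2$, where $TX(B)=X(B[\epsilon]/(\epsilon^2))$. This category has negatives, and all its morphisms are tangent display maps. Let
$$M=\operatorname{Spec}\mathbb F_2[a,b,c]/(c^2+ab),\qquad E=M\times\mathbb A^1,$$
with fibre coordinate $w$, and let $q$ be the projection. Define a connection by
$$\phi(\dot a,\dot b,\dot c,\dot w)=(0,0,0,\dot w-a\dot b).$$
The $w_{12}$-components of $\psi_2\psi_1\xi$ and $\psi_1\psi_2\xi$ are $a_1b_2+ab_{12}$ and $a_2b_1+ab_{12}$. Hence $R=r\,\partial_w$, where $r=a_1b_2+a_2b_1$.

The ideal of $T^2E$ is generated by the four quadrics
$$c^2+ab,\qquad ab_1+a_1b,\qquad ab_2+a_2b,\qquad ab_{12}+a_{12}b+r.$$
Each contains a monomial that occurs neither in the others nor in $r$. So the quadric $r$ is not in this homogeneous ideal, and **the connection is not flat**. On the other hand,
$$ar=a_1(ab_2+a_2b)+a_2(ab_1+a_1b),$$
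so $R$ vanishes where $a$ is invertible.

The element $a$ is not a zero divisor in $\mathcal O(E)$, which is free over $\mathbb F_2[a,b]$. Nor is it a zero divisor in $\mathcal O(TE)$, which is free over the domain $\mathbb F_2[a,b,\dot a,\dot b]/(a\dot b+\dot ab)$.

Let $X,Y$ be vector fields on $E$ or on $TE$. Then $R(X,Y)$ is a derivation that vanishes after inverting $a$, so it is zero. By (12), **the horizontal distributions of $q$ and $Tq$ are involutive**. In particular, the curvature form of [CL] is identically zero.

## 7. The Frölicher–Nijenhuis algebra

Assume negatives. We realize the bracket of forms as the ordinary bracket of vector fields on iterated tangent bundles.

For a finite set $I$, let $p_I$ and $\varepsilon_I$ be the composites of the $p_i$ and of the $\varepsilon_i$ over $i\in I$. Let $\mathcal L(I)$ be the abelian group of morphisms $K:T^IE\to TE$ with $pK=p_I$. Call $K$ *linear in $i$* if
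$$K(\xi[i\mapsto is])=(K\xi)[st],$$
where $s$ is passive on the left.

Define $\Omega^k(E)\subseteq\mathcal L(\{1,\dots,k\})$ to consist of the maps that are linear in every label and on which permutations of the labels act by their signs. Thus $\Omega^0$ consists of the vector fields, and $\Omega^1$ of the linear endomorphisms. By Lemma 4.1, $R\in\Omega^2$.

For $K\in\mathcal L(I)$ and $S\supseteq I$, define a vector field on $T^SE$ by
$$\widehat K\xi=\varepsilon_IK\xi.$$
The labels outside $I$ are passive. For $|I|=1$ this is the field of §6.

**Lemma 7.1.** *For disjoint $I,J$, and for $K\in\mathcal L(I)$ and $L\in\mathcal L(J)$, there is a unique $\{K,L\}\in\mathcal L(I\sqcup J)$ with*
$$\widehat{\{K,L\}}=[\widehat K,\widehat L].$$
*This operation is biadditive, antisymmetric and compatible with relabelling, and it satisfies the Jacobi identity. If $K$ and $L$ are linear in every label, so is $\{K,L\}$.*

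*Proof.* The map $\varepsilon_S$ is injective, with image the vectors $v$ such that $p_iv=0$ for all $i\in S$. This follows from (T3) by induction, since $p_j\varepsilon_i=\varepsilon_ip_j$ for $j\ne i$.

For $i\in I$, the field $\widehat K$ is $p_i$-related to zero. The field $\widehat L$ is $p_i$-related to $\widehat L$, because $i$ is passive for it. Hence $[\widehat K,\widehat L]$ is $p_i$-related to zero. The same holds for $i\in J$. So $[\widehat K,\widehat L]\xi$ is the image under $\varepsilon_{I\sqcup J}$ of a unique vector, which we call $\{K,L\}\xi$.

The defining equation persists when passive labels are added, and $K\mapsto\widehat K$ is additive and injective. The algebraic identities therefore follow from those for vector fields.

By Lemma 2.1(c), $(\varepsilon_Ia)[i\mapsto is]=\varepsilon_I(a[st])$ for $i\in I$. Thus $K$ is linear in $i$ exactly when
$$\widehat K(\xi[i\mapsto is])=(\widehat K\xi)[i\mapsto is].$$
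This says that the morphism $[i\mapsto is]$ relates $\widehat K$ to $\widehat K$. By (T1), it also relates $\widehat L$ to $\widehat L$. It therefore relates their brackets, so $\{K,L\}$ is linear in $i$. Labels in $J$ are treated in the same way. ∎

**Proof of Theorem D.** For $K\in\Omega^k$ and an ordered $k$-element set $I$, let $K_I\in\mathcal L(I)$ be the relabelled form. For a decomposition of $\{1,\dots,n\}$ into ordered blocks, let $\operatorname{sgn}(I,J,\dots)$ be the sign of their concatenation. Define
$$[K,L]=\sum_{\substack{I\sqcup J=\{1,\dots,k+l\}\\ |I|=k}}\operatorname{sgn}(I,J)\,\{K_I,L_J\}.$$
Each summand is independent of the orders chosen within the blocks. A permutation of the labels permutes the summands and multiplies them by its sign. Together with Lemma 7.1, this shows that $[K,L]\in\Omega^{k+l}$.

Graded antisymmetry follows from $\operatorname{sgn}(J,I)=(-1)^{kl}\operatorname{sgn}(I,J)$. For the graded Jacobi identity, multiply
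$$\{K_I,\{L_J,N_G\}\}=\{\{K_I,L_J\},N_G\}+\{L_J,\{K_I,N_G\}\}$$
by $\operatorname{sgn}(I,J,G)$ and sum over all decompositions.

Let $k$ be odd. Then $\operatorname{sgn}(I,J)\{K_I,K_J\}$ is symmetric in $I$ and $J$. Define $Q(K)$ to be its sum over *unordered* decompositions of $\{1,\dots,2k\}$ into two blocks of size $k$. As above, $Q(K)\in\Omega^{2k}$. The formulas for $[K,K]$ and $Q(K+K')$ follow directly from the definitions. The Jacobi identity gives
$$[Q(K),L]=\sum_{\{I,J\},\,G}\operatorname{sgn}(I,J,G)\bigl(\{K_I,\{K_J,L_G\}\}-\{K_J,\{K_I,L_G\}\}\bigr)=[K,[K,L]].$$

In $[K,Q(K)]$, group the terms by unordered decompositions into three blocks $I,J,G$. A cyclic permutation of three blocks of equal size is even. So each decomposition contributes
$$\operatorname{sgn}(I,J,G)\bigl(\{K_I,\{K_J,K_G\}\}+\{K_J,\{K_G,K_I\}\}+\{K_G,\{K_I,K_J\}\}\bigr)=0.$$
Thus $[K,Q(K)]=0$.

Finally, let $k=1$. The cubes $K_2K_1\xi$ and $K_1K_2\xi$ have the same faces, so they differ by a unique translation. Lemma 6.1 identifies it:
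$$K_2K_1\xi=K_1K_2\xi\oplus Q(K)\xi.$$
By the computation leading to (13), $Q(K)(Y_2X_1e)=N_K(X,Y)e$. Equations (2) and (3) give $Q(\psi)=R=Q(\phi)$. The two remaining identities for $R$ follow from those for $Q$. ∎
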